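\documentclass[11pt]{amsart}
\usepackage{amssymb}
\usepackage{enumerate}
\usepackage[colorlinks,linkcolor=blue,citecolor=blue,urlcolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{definition}{Definition}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{theoremalph}{Theorem}
\newtheorem{corollaryalph}{Corollary}
\renewcommand{\thetheoremalph}{\Alph{theoremalph}}
\renewcommand{\thecorollaryalph}{\Alph{corollaryalph}}
\numberwithin{equation}{section}

\newcommand{\RR}{\mathbb R}
\newcommand{\cC}{\mathcal C}
\newcommand{\cK}{\mathcal K}
\newcommand{\cL}{\mathcal L}
\newcommand{\cP}{\mathcal P}
\newcommand{\cS}{\mathcal S}
\newcommand{\Leb}{\mathrm{Leb}}
\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\Jac}{Jac}

\begin{document}

\title[Physical measures by compactness]
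{Physical measures for flows with mostly expanding center: a proof by compactness}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Mi, You and Zang showed that if the center bundle of a partially hyperbolic attractor of a $C^2$ flow is sectionally expanding for every Gibbs $u$-state, then there are finitely many SRB/physical measures and their basins cover almost all of the topological basin. We give a short proof, in which finiteness and covering follow together from one compactness argument. It needs no unstable manifolds of uniform size, no hyperbolic times and no periodic orbits. The entropy estimate behind it is derived from Jensen's inequality. The same computation yields their theorem on SRB measures for $C^1$ vector fields with two-dimensional center.
\end{abstract}

\maketitle

\section{Introduction and main results}

By the work of Sinai, Ruelle and Bowen \cite{Sin,Rue76,BR}, finitely many invariant measures describe the statistics of almost all orbits near a smooth uniformly hyperbolic attractor. This picture was later extended to partially hyperbolic diffeomorphisms with mostly contracting center \cite{BV} or mostly expanding center \cite{ABV,AV,MCY}, and to singular hyperbolic flows \cite{APPV,Ara}. Partially hyperbolic flows with a strong unstable bundle were treated by Mi, You and Zang \cite{MYZ}. The three results stated below are theirs, and the purpose of this paper is to prove them more simply.

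Let $M$ be a closed Riemannian manifold, and let $\phi$ be the flow of a $C^1$ vector field $X$ on $M$. An invariant probability measure is an \emph{SRB measure} if its entropy equals the integral of the sum of its positive Lyapunov exponents. A nonempty compact invariant set $\Lambda$ is an \emph{attractor} if $\Lambda=\bigcap_{t\ge0}\phi_t(U)$ for an open neighborhood $U$ of $\Lambda$. We choose $U$ with $\phi_t(\overline U)\subset U$ for all $t>0$, as is always possible \cite[\S II.5]{Con}. The \emph{topological basin} of $\Lambda$ is
$$
B(\Lambda)=\{x:\omega(x)\subset\Lambda\}=\bigcup_{n\ge0}\phi_{-n}(U).
$$

\begin{theoremalph}\label{A}
Suppose that an attractor $\Lambda$ of a $C^1$ vector field has a partially hyperbolic splitting $T_\Lambda M=E^{ss}\oplus E^c\oplus E^{uu}$ with $\dim E^c=2$. Then $\Lambda$ carries an ergodic SRB measure.
\end{theoremalph}

An invariant measure $\mu$ is \emph{physical} if positive Lebesgue measure is given to its basin
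$$
B(\mu)=\Big\{x\in M:\ \frac1T\int_0^T\delta_{\phi_t(x)}\,dt\to\mu\ \text{ as }T\to\infty\Big\}.
$$
For a $C^2$ flow, a \emph{Gibbs $u$-state} is an invariant probability measure on $\Lambda$ with absolutely continuous conditional measures on strong unstable manifolds. The definition in \cite{MYZ} uses an entropy formula and is equivalent to this one; see \S\ref{gibbs}.

\begin{definition}
The bundle $E^c$ is \emph{Gibbs sectional expanding} if $\dim E^c\ge2$ and, for each Gibbs $u$-state $\mu$, for $\mu$-almost every $x$ and all planes $L\subset E^c(x)$,
$$
\lim_{t\to+\infty}\frac1t\log\big|\det D\phi_t|_L\big|>0.
$$
\end{definition}

The main theorem is the following.

\begin{theoremalph}\label{B}
Suppose that an attractor $\Lambda$ of a $C^2$ flow has a partially hyperbolic splitting $T_\Lambda M=E^{ss}\oplus E^c\oplus E^{uu}$ in which $E^c$ is Gibbs sectional expanding. Then $\Lambda$ carries only finitely many physical measures. They are ergodic SRB measures, and Lebesgue almost every point of $B(\Lambda)$ lies in the basin of one of them.
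\end{theoremalph}

\begin{corollaryalph}\label{C}
If in addition $\phi$ is transitive on $\Lambda$, then $\Lambda$ carries exactly one SRB measure. It is physical, and its basin has full Lebesgue measure in $B(\Lambda)$.
\end{corollaryalph}

In \cite{MYZ}, finiteness is obtained from a uniform lower bound on the volume of the basins, which requires unstable manifolds of uniform size. These are produced with the linear Poincar\'e flow, an estimate that is uniform over Gibbs $u$-states, Katok's periodic approximation, the Pugh--Shub theorem on ergodic times, the Pliss lemma and the $\lambda$-lemma. A separate argument then gives the covering of $B(\Lambda)$. Ara\'ujo, Salgado and Sousa \cite{ASS} reach the same conclusions from a non-uniform sectional expansion hypothesis. They carry over to flows the hyperbolic times, disks of uniform size and distortion bounds of \cite{ABV}.

We use none of these steps, and we never compare the sizes of different basins. We push forward Lebesgue measure restricted to an arbitrary set of positive volume near $\Lambda$, average in time, and let $\cL$ be the closure of the set of all limits so obtained. Then:
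\begin{itemize}
\item every measure in $\cL$ is a convex combination of ergodic hyperbolic SRB measures, and the basin of each of these is open up to a null set;
\item since $\cL$ is compact, some finite union $O$ of these open sets has positive mass for every measure in $\cL$;
\item if the complement of $O$ had positive volume near $\Lambda$, it would produce a measure in $\cL$ giving no mass to $O$.
\end{itemize}
Beyond basic ergodic theory, we quote Ruelle's inequality, the Ledrappier--Young characterization of SRB measures, the absolute continuity of strong stable holonomies, and the Pesin--Sinai construction of Gibbs $u$-states. The proof in \cite{MYZ} also relies on the first three. It further imports two entropy theorems from Crovisier--Yang--Zhang \cite{CYZ}, whereas we prove the lower bounds on entropy that we need. The proof of Theorem \ref{B} consists of \S\ref{entropy} and Section \ref{physical}. For Theorem \ref{A}, Ruelle's inequality is the only one of the four quoted results that is used.

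Several ingredients have earlier sources. The set $\cL$ is an averaged version of the set of SRB-like measures of Catsigeras--Enrich \cite{CE}. Proposition \ref{cu} is a form of the inequality of Catsigeras--Cerminara--Enrich \cite{CCE} (see also \cite{CYZ}), and the slicing in its proof goes back to Ma\~n\'e \cite{Man}. Proposition \ref{uu} can also be deduced from the results on unstable entropy in \cite{CYZ,HYY}. The two lemmas of \S\ref{exist} follow the standard reasoning used in \cite[\S4.1]{MYZ} and, for diffeomorphisms, by J.~Yang \cite{Yan}. Our last step is modeled on the way Gibbs $u$-states are used in the mostly contracting case \cite{BV}. The closest finiteness arguments we know for expanding centers are those of Mi--Cao \cite{MC} and Cao--Mi \cite{CM}, which rule out the accumulation of distinct SRB measures of a diffeomorphism. There the limit measure is controlled by a uniform lower bound on exponents, and the covering of the basin is a separate theorem. Working in $\cL$ removes the need for both.

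\section{Preliminary}

Throughout, $f=\phi_1$. Invariant measures are $\phi$-invariant Borel probability measures, with the weak-$*$ topology. We write $\mu(g)=\int g\,d\mu$ and $S_ng=\sum_{j<n}g\circ f^j$. The Riemannian volume of a submanifold $W$ is $\Leb_W$.

\subsection{Lyapunov exponents and SRB measures}
Let $h_\mu=h_\mu(f)$, and let $\lambda^+(\mu)$ be the integral of the sum of the positive Lyapunov exponents. Exponents are always counted with multiplicity. If $\mu=\int\nu\,d\tau(\nu)$ is the ergodic decomposition of $\mu$, then
\begin{equation}\label{basic}
h_\mu\le\lambda^+(\mu),\qquad h_\mu=\int h_\nu\,d\tau(\nu),
\end{equation}
by Ruelle's inequality \cite{Rue78} and Jacobs' theorem \cite[Theorem 8.4]{Wal}. The measure $\mu$ is SRB when $h_\mu=\lambda^+(\mu)$.

\begin{lemma}[{\cite[Theorem A and Corollary 6.1.4]{LY1}}]\label{LY}
Let $\phi$ be $C^2$, and let $\nu$ be an SRB measure with a positive exponent almost everywhere. Then its conditional measures on Pesin unstable manifolds are equivalent to leaf volume. In particular, if $\nu(Y)=1$, then $\nu$-almost every $x$ has an open neighborhood $W$ in its unstable manifold with $\Leb_W(W\setminus Y)=0$.
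\end{lemma}

\subsection{Partially hyperbolic flows}\label{ph}
A continuous invariant splitting $T_\Lambda M=E\oplus F$ is \emph{dominated} if there are $C,\lambda>0$ with
$$
\|D\phi_t|_{E(x)}\|\,\|D\phi_{-t}|_{F(\phi_t(x))}\|\le Ce^{-\lambda t}\qquad(x\in\Lambda,\ t\ge0).
$$
Given a continuous invariant splitting $E^{ss}\oplus E^c\oplus E^{uu}$, put $E^{cs}=E^{ss}\oplus E^c$ and $E^{cu}=E^c\oplus E^{uu}$. The splitting is \emph{partially hyperbolic} if $E^{ss}\oplus E^{cu}$ and $E^{cs}\oplus E^{uu}$ are dominated, $E^{ss}$ is uniformly contracted, and $E^{uu}\neq\{0\}$ is uniformly expanded. From now on $\Lambda$ is an attractor with such a splitting, and $E\oplus F$ stands for either $E^{ss}\oplus E^{cu}$ or $E^{cs}\oplus E^{uu}$.

Extend $E$ and $F$ continuously to a neighborhood of $\Lambda$, and consider the cones
$$
\cC_a(x)=\{v_E+v_F\in E(x)\oplus F(x):\ \|v_E\|\le a\|v_F\|\}.
$$
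Multiplying $X$ by a large constant and replacing $U$ by $\phi_s(U)$ with $s$ large affects none of the statements of the introduction. So we may assume, for both choices of $F$ and all $x\in\overline U$, that
\begin{equation}\label{cone}
Df(\cC_2(x))\subset\cC_1(fx).
\end{equation}
When $F=E^{uu}$ we may also assume that $\|Df(v)\|\ge2\|v\|$ for $v\in\cC_2(x)$.

Let $J^F$ be a continuous extension to $M$ of $\log|\det Df|_F|$ from $\Lambda$. We write $J^{cu}$ and $J^{uu}$ in the two cases. For an ergodic measure $\nu$ on $\Lambda$, the number $\nu(J^F)$ is the sum of the exponents along $F$.

Call an ergodic measure \emph{regular} if it is not the Dirac mass at a zero of $X$. For a regular measure, $X\ne0$ almost everywhere, and $X$ has exponent zero by recurrence and the identity $D\phi_t(X)=X\circ\phi_t$. No exponent along $E^{ss}$ or $E^{uu}$ vanishes, so \emph{a regular measure on $\Lambda$ has a zero center exponent, in the direction of $X$}.

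\begin{lemma}[Absolute continuity]\label{AC}
Let $\phi$ be $C^2$. Let $\Sigma\subset\Lambda$ be an open $C^1$ disk of dimension $\dim E^{cu}$ transverse to $E^{ss}$, and let $Y\subset\Sigma$ have full $\Leb_\Sigma$-measure. Then each $x\in\Sigma$ has an open neighborhood in $M$ in which Lebesgue almost every point lies on the strong stable manifold of a point of $Y$.
\end{lemma}

This is the usual consequence of the fact that strong stable holonomies between transversals preserve null sets (\cite[Theorem 7.1]{Pes}, \cite[\S8.6]{BP}). The local strong stable manifolds through $\Sigma$ fill a neighborhood of $x$ by invariance of domain, and one applies Fubini's theorem to a smooth foliation of this neighborhood by transversals.

\subsection{Gibbs $u$-states}\label{gibbs}
In this subsection $\phi$ is $C^2$.

\begin{lemma}[{\cite{PS}, \cite[\S11.2]{BDV}}]\label{PS}
The $f$-invariant probability measures on $\Lambda$ with absolutely continuous conditional measures on strong unstable manifolds form a closed set. For each probability measure $m\ll\Leb$ on $U$, this set contains all accumulation points of $\frac1n\sum_{j<n}f^j_*m$.
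\end{lemma}

Let $h^u_\mu$ be the entropy of $f$ along the strong unstable lamination. By \cite[Theorem 3.4]{Led}, an invariant measure $\mu$ on $\Lambda$ is a Gibbs $u$-state if and only if $h^u_\mu=\mu(J^{uu})$, which is the definition adopted in \cite{MYZ}. By \cite[Theorem C$'$]{LY2},
$$
h^u_\mu\le\mu(J^{uu})\qquad\text{and}\qquad h_\mu-h^u_\mu\le\lambda^+(\mu)-\mu(J^{uu}).
$$
Hence every SRB measure on $\Lambda$ is a Gibbs $u$-state. We need this last fact only for Corollary \ref{C}.

\section{Existence of SRB measures}

In this section $X$ is only $C^1$. Let $N=f(\overline U)\subset U$, a compact forward invariant neighborhood of $\Lambda$. For a Borel set $A\subset N$ of positive volume, let $m_A$ be the normalized restriction of $\Leb$ to $A$. Denote by $\cL(A)$ the set of accumulation points, as $T\to\infty$, of
$$
m_{A,T}=\frac1T\int_0^T(\phi_t)_*m_A\,dt,
\qquad\text{and put}\qquad
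\cL=\overline{\bigcup\nolimits_A\cL(A)}.
$$
Then $\cL$ is a nonempty compact set of invariant measures on $\Lambda$. Note that $\cL(A)$ does not change if $T$ is restricted to the multiples of a fixed integer.

\subsection{The entropy inequality}\label{entropy}
We bound integrals with respect to measures in $\cL$ as follows.

\begin{lemma}\label{jensen}
Let $\mu\in\cL$ and $n\ge1$. Let $G$ be a bounded Borel function on $M$ that is continuous at $\mu$-almost every point. Then
$$
\mu(G)\le\limsup_{k\to\infty}\frac1k\log I_k(G),
\quad\text{where}\quad
I_k(G)=\int_N\exp\Big(\sum_{j<k}G\circ f^{jn}\Big)\,d\Leb.
$$
\end{lemma}

\begin{proof}
Replacing $G$ by its lower semicontinuous envelope preserves $\mu(G)$ and does not increase $I_k(G)$. The map $\nu\mapsto\nu(G)$ is then lower semicontinuous, so it is enough to bound $\limsup_k m_{A,kn}(G)$ for each $A$. There is $C=C(A,n)$ such that $(\phi_t)_*m_A\le C\,\Leb|_N$ for $0\le t\le n$. Jensen's inequality for $(\phi_t)_*m_A$ gives
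$$
\sum_{j<k}\int G\circ\phi_{jn+t}\,dm_A\le\log\big(CI_k(G)\big).
$$
Integrating over $t\in[0,n]$ and dividing by $kn$, we get $m_{A,kn}(G)\le\frac1k\log(CI_k(G))$.
\end{proof}

Below, every term $o(n)$ is uniform in the points, submanifolds, partitions and functions involved. Let $\cK$ be the compact set of pairs $(x,L)$, where $x\in\overline U$ and $L\subset\cC_2(x)$ is a subspace of dimension $\dim F$. The sets $Df^j(\cK)$ decrease by \eqref{cone}. By domination, their intersection is $\{(x,F(x)):x\in\Lambda\}$. The continuous function $\log|\det Df|_L|-J^F(x)$ vanishes on this intersection, so its supremum norm on $Df^j(\cK)$ tends to zero. Summing over $j<n$ gives
\begin{equation}\label{jac}
\log\big|\det Df^n|_L\big|=S_nJ^F(x)+o(n)\qquad\text{for }(x,L)\in\cK.
\end{equation}

For a finite Borel partition $\cP$ of $M$, write $\cP^n=\bigvee_{j=0}^{n-1}f^{-j}\cP$.

\begin{lemma}\label{volume}
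There is $r>0$ such that, if $\diam\cP\le r$, then
$$
\int_{N\cap P}e^{S_nJ^F}\,d\Leb\le e^{o(n)}\qquad\text{for all }P\in\cP^n.
$$
\end{lemma}

\begin{proof}
Call $Z\subset U$ \emph{conic} if $\diam Z\le r$ and $\exp_y^{-1}(z)\in\cC_2(y)$ for all $y,z\in Z$. For $r$ small, the following hold.
\begin{enumerate}[(i)]
\item If $Z$ is conic and $\diam f(Z)\le r$, then $f(Z)$ is conic. This follows from \eqref{cone}, because $\exp_{fy}^{-1}(fz)=Df(\exp_y^{-1}(z))+o(d(y,z))$ uniformly.
\item Conic sets have uniformly bounded $(\dim F)$-dimensional Hausdorff measure. Indeed, in the exponential chart at a point $x\in Z$, differences of points of $Z$ lie in $\cC_3(x)$. So $Z$ is the graph of a $3$-Lipschitz map from a uniformly bounded subset of $F(x)$ to $E(x)$.
\end{enumerate}
In the exponential chart at $x\in N$, a small box around $x$ is foliated by conic disks parallel to $F(x)$. Cover $N$ by finitely many such open boxes contained in $U$, and call their disks \emph{slices}. Slices are tangent to $\cC_2$.

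If $W$ is a slice, then $f^{n-1}(W\cap P)$ is conic, by (i) and induction. By \eqref{jac}, a change of variables and (ii),
$$
\int_{W\cap P}e^{S_nJ^F}\,d\Leb_W\le e^{o(n)}\,\Leb_{f^{n-1}W}\big(f^{n-1}(W\cap P)\big)\le e^{o(n)}.
$$
Fubini's theorem in each box finishes the proof.
\end{proof}

\begin{proposition}\label{cu}
Every $\mu\in\cL$ satisfies $h_\mu\ge\mu(J^{cu})$.
\end{proposition}

\begin{proof}
Take $F=E^{cu}$, and choose $\cP$ with $\diam\cP\le r$ and $\mu(\partial\cP)=0$. Fix $n$ and positive numbers $(p_P)_{P\in\cP^n}$ with sum $1$. The function
\begin{equation}\label{G}
G=S_nJ^F+\sum_{P\in\cP^n}(\log p_P)\,\mathbf 1_P
\end{equation}
is continuous at $\mu$-almost every point. The atoms of $\cP^{kn}$ are the sets $\bigcap_{j<k}f^{-jn}P_j$ with $P_j\in\cP^n$. Applying Lemma \ref{volume} to each of them gives
$$
I_k(G)\le e^{o(kn)}\sum_{P_0,\dots,P_{k-1}}p_{P_0}\cdots p_{P_{k-1}}=e^{o(kn)}.
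$$
By Lemma \ref{jensen}, $\mu(G)\le0$, that is, $n\mu(J^{cu})\le-\sum_P\mu(P)\log p_P$. Letting $p_P\to\mu(P)$, we obtain $n\mu(J^{cu})\le H_\mu(\cP^n)$. Now divide by $n$ and let $n\to\infty$.
\end{proof}

\subsection{Proof of Theorem \ref{A}}
This subsection is not used in Section \ref{physical}. We take $F=E^{uu}$ and show that uniform expansion lets us repeat the last proof with $G^+=\max\{G,0\}$ in place of $G$. This makes the inequality pass to ergodic components.

Consider embedded $C^1$ submanifolds $W\subset U$, without boundary, of dimension $\dim E^{uu}$ and tangent to $\cC_2$. The map $f$ preserves this class and expands the intrinsic distance $d_W$ by at least $2$. Let $W(y,s)$ be the closed $d_W$-ball of radius $s$ about $y$. Call $y$ \emph{deep} in $W$ if $W(y,R)$ is compact. Here $R>0$ is fixed so small that each point of $N$ has a neighborhood, inside one of the boxes above, all of whose points are deep in the slices of that box.

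Near a deep point, $W$ is a graph of uniform size and bounded slope in the exponential chart. So there are $\rho\in(0,R/4)$ and $K\ge1$ such that, whenever $y$ is deep in $W$,
\begin{equation}\label{geom}
\begin{gathered}
K^{-1}\le\Leb_W(W(y,\rho))\le\Leb_W(W(y,2\rho))\le K,\\
d_W\le Kd\quad\text{on }W(y,\rho).
\end{gathered}
\end{equation}
We call these sets $W(y,\rho)$ \emph{$u$-disks}. For a bounded Borel function $g\ge0$, put
$$
\|g\|_u=\sup\Big\{\int_Dg\,d\Leb_D:\ D\text{ is a $u$-disk}\Big\}.
$$
A small enough neighborhood of a point of $N$ meets each slice of the corresponding box inside a single $u$-disk. By compactness and Fubini's theorem, there is a constant $C$ with
\begin{equation}\label{fub}
\int_Ng\,d\Leb\le C\|g\|_u.
\end{equation}

\begin{lemma}\label{norm}
Let $r_1=\rho/(K\max\|Df\|)$. If $\diam\cP\le r_1$, $n\ge1$ and $P\in\cP^n$, then
$$
\|g\circ f^n\|_u\le e^{o(n)}\|g\|_u,
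\qquad
\big\|\mathbf 1_P\,e^{S_nJ^{uu}}\,g\circ f^n\big\|_u\le e^{o(n)}\|g\|_u.
$$
\end{lemma}

\begin{proof}
Let $D=W(y,\rho)$ be a $u$-disk and $D'=W(y,2\rho)$. All integrals are with respect to $\Leb_W$, and $\Jac$ denotes the Jacobian of $f^n|_W$. For $x\in D'$ the ball $W(x,R/2)$ is compact, so by expansion $f^jx$ is deep in $f^jW$ for all $j\ge1$. Hence $f^n$ maps
$$
D_n(x)=\{z\in W:\ d_{f^nW}(f^nx,f^nz)\le\rho\}
$$
onto a $u$-disk. For $z\in D_n(x)$ and $0\le j\le n$ we have $d_{f^jW}(f^jx,f^jz)\le2^{j-n}\rho$. By \eqref{jac} and the uniform continuity of $J^{uu}$, it follows that $\Jac(z)\le e^{o(n)}\Jac(x)$. A change of variables and \eqref{geom} now give, for all $x\in D'$,
\begin{equation}\label{two}
\int_{D_n(x)}\Jac\cdot\,(g\circ f^n)\le\|g\|_u,
\qquad
1\le e^{o(n)}\Jac(x)\,\Leb_W(D_n(x)).
\end{equation}
If $x\in D$ and $z\in D_n(x)$, then $z\in D'$ and $x\in D_n(z)$. Therefore
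\begin{align*}
\int_Dg\circ f^n
&\le e^{o(n)}\int_D\int_{D_n(x)}\Jac(x)\,g(f^nx)\,dz\,dx\\
&\le e^{o(n)}\int_{D'}\int_{D_n(z)}\Jac(x)\,g(f^nx)\,dx\,dz
\le Ke^{o(n)}\|g\|_u.
\end{align*}
This is the first estimate.

For the second, let $x,z\in D\cap P$. Suppose that $0\le j<n$ and that $f^jx,f^jz$ lie in a common $u$-disk of $f^jW$, as they do for $j=0$. By \eqref{geom} their intrinsic distance is at most $Kr_1$. So $f^{j+1}z$ lies in the $u$-disk of $f^{j+1}W$ centered at $f^{j+1}x$. By induction, $D\cap P\subset D_n(x)$. The estimate follows from \eqref{jac} and the first inequality in \eqref{two}.
\end{proof}

\begin{proposition}\label{uu}
If $\mu\in\cL$, then $h_\nu\ge\nu(J^{uu})$ for almost every ergodic component $\nu$ of $\mu$.
\end{proposition}

\begin{proof}
Choose $\cP$ with $\diam\cP\le r_1$ and $\mu(\partial\cP)=0$, and define $G$ by \eqref{G} with $F=E^{uu}$. Since $e^{G^+}\le1+e^G$ and $\sum p_P=1$, Lemma \ref{norm} gives
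$$
\big\|e^{G^+}\,g\circ f^n\big\|_u\le e^{b_n}\|g\|_u,
$$
where $b_n=o(n)$ does not depend on the weights $p_P$. Iterating from $g=1$ and using \eqref{fub}, we get $I_k(G^+)\le CKe^{kb_n}$. Thus $\mu(G^+)\le b_n$ by Lemma \ref{jensen}.

Suppose that the components with $h_\nu<\nu(J^{uu})$ have total weight $c>0$, and let $\mu'$ be their normalized average. Then $c\mu'\le\mu$, so $c\mu'(G)\le\mu(G^+)\le b_n$. Letting $p_P\to\mu'(P)$ yields
$$
n\mu'(J^{uu})-H_{\mu'}(\cP^n)\le b_n/c.
$$
Hence $h_{\mu'}\ge\mu'(J^{uu})$. But \eqref{basic} gives $h_{\mu'}<\mu'(J^{uu})$, a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem \ref{A}]
Take $\mu\in\cL$. By Proposition \ref{cu} and \eqref{basic}, the ergodic components with $h_\nu\ge\nu(J^{cu})$ have positive weight. By Proposition \ref{uu}, one of them also satisfies $h_\nu\ge\nu(J^{uu})>0$. This $\nu$ has positive entropy, so it is regular, and its center exponents are $0$ and some number $\chi$. Therefore
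$$
\lambda^+(\nu)=\nu(J^{uu})+\max\{0,\chi\}=\max\{\nu(J^{uu}),\nu(J^{cu})\}\le h_\nu.
$$
By Ruelle's inequality, $\nu$ is an SRB measure.
\end{proof}

\section{The existence and finiteness of physical measures}\label{physical}

We now assume the hypotheses of Theorem \ref{B}. Let $\cS$ be the set of regular ergodic SRB measures on $\Lambda$ whose center exponents, apart from the one in the direction of $X$, are all positive. In \S\ref{exist} we show that the measures in $\cL$ decompose into elements of $\cS$, and that these are physical. The compactness argument is in \S\ref{finite}.

\subsection{The existence of physical measures}\label{exist}

\begin{lemma}\label{components}
If $\mu$ is a Gibbs $u$-state and $h_\mu\ge\mu(J^{cu})$, then almost every ergodic component of $\mu$ belongs to $\cS$. This applies to every $\mu\in\cL$.
\end{lemma}

\begin{proof}
Let $\chi_1\le\chi_2\le\cdots$ be the center exponents of a component $\nu$. Apply sectional expansion to a plane spanned by Oseledets vectors for $\chi_1$ and $\chi_2$. For almost every $\nu$ this gives $\chi_1+\chi_2>0$, and so $\chi_i>0$ for $i\ge2$.

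If $\nu$ is not regular, then $h_\nu=0<\nu(J^{cu})$. If $\nu$ is regular, then $\chi_1=0$, and $h_\nu\le\lambda^+(\nu)=\nu(J^{cu})$ with equality exactly when $\nu\in\cS$. Since $h_\mu\ge\mu(J^{cu})$, formula \eqref{basic} forces $h_\nu=\nu(J^{cu})$, and hence $\nu\in\cS$, for almost every $\nu$.

Finally, $m_{A,n}=\frac1n\sum_{j<n}f^j_*m_{A,1}$ and $m_{A,1}\ll\Leb$. So $\cL$ consists of Gibbs $u$-states by Lemma \ref{PS}, and they satisfy the entropy inequality by Proposition \ref{cu}.
\end{proof}

\begin{lemma}\label{open}
For each $\nu\in\cS$ there is an open invariant set $O_\nu\subset M$ with
$$
\nu(O_\nu)=1\qquad\text{and}\qquad\Leb\big(O_\nu\setminus B(\nu)\big)=0.
$$
In particular, $\nu$ is physical.
\end{lemma}

\begin{proof}
By Birkhoff's theorem, $\nu(B(\nu)\cap\Lambda)=1$. Lemma \ref{LY} provides a typical point $x\in\supp\nu$ and an unstable disk $W\ni x$, almost every point of which is in $B(\nu)\cap\Lambda$. As $\Lambda$ is closed, $W\subset\Lambda$. As $\nu\in\cS$, we have $T_xW\oplus\RR X(x)=E^{cu}(x)$. So, for $W$ and $s$ small, the map $(y,t)\mapsto\phi_t(y)$ embeds $W\times(-s,s)$ onto a disk $\Sigma\subset\Lambda$ of dimension $\dim E^{cu}$ transverse to $E^{ss}$.

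The basin $B(\nu)$ is invariant, so it has full measure in $\Sigma$. It also contains the strong stable manifold of each of its points in $\Sigma$. By Lemma \ref{AC}, it has full Lebesgue measure in an open neighborhood $V$ of $x$. Put $O_\nu=\bigcup_{t\in\RR}\phi_t(V)$. Countably many of the open sets $\phi_t(V)$ cover $O_\nu$, so $\Leb(O_\nu\setminus B(\nu))=0$. Since $\nu(V)>0$, ergodicity gives $\nu(O_\nu)=1$.
\end{proof}

\subsection{The finiteness and uniqueness of physical measures}\label{finite}

\begin{proof}[Proof of Theorem \ref{B}]
Distinct measures have disjoint basins. So for $\nu\ne\nu'$ in $\cS$, the open set $O_\nu\cap O_{\nu'}$ has zero volume, and is therefore empty. It follows that $\cS$ is countable. By Lemma \ref{components}, each $\mu\in\cL$ is then a countable convex combination of elements of $\cS$. Hence the weak-$*$ open sets
$$
\{\mu:\ \mu(O_\nu)>0\},\qquad\nu\in\cS,
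$$
cover the compact set $\cL$. Choose a finite subcover, indexed by $\nu_1,\dots,\nu_k$, and put $O=O_{\nu_1}\cup\dots\cup O_{\nu_k}$. Then
\begin{equation}\label{charge}
\mu(O)>0\qquad\text{for every }\mu\in\cL.
\end{equation}

The set $A=N\setminus O$ is compact and forward invariant. If it had positive volume, any $\mu\in\cL(A)$ would be supported on $A$, contrary to \eqref{charge}. Thus $\Leb(A)=0$. By Lemma \ref{open}, almost every point of $N$ lies in $B(\nu_1)\cup\dots\cup B(\nu_k)$. By invariance of the basins, so does almost every point of $B(\Lambda)=\bigcup_{n\ge0}f^{-n}(N)$.

Each $\nu_i$ is an ergodic SRB measure and is physical. Conversely, let $\mu$ be a physical measure on $\Lambda$. Every orbit in $B(\mu)$ enters $U$, so $B(\mu)\subset B(\Lambda)$. Having positive volume, $B(\mu)$ meets some $B(\nu_i)$, and so $\mu=\nu_i$. In particular, $\cS=\{\nu_1,\dots,\nu_k\}$.
\end{proof}

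\begin{proof}[Proof of Corollary \ref{C}]
The sets $O_{\nu_i}\cap\Lambda$ are nonempty, disjoint, invariant and open in $\Lambda$. Transitivity therefore gives $k=1$. Any SRB measure $\mu$ on $\Lambda$ is a Gibbs $u$-state by \S\ref{gibbs}, and satisfies $h_\mu=\lambda^+(\mu)\ge\mu(J^{cu})$. By Lemma \ref{components}, $\mu=\nu_1$.
\end{proof}

\begin{remark}
The proof of Theorem \ref{B} does not require $\Lambda$ to be free of singularities. It remains valid for $E^{uu}=\{0\}$, if every invariant measure on $\Lambda$ is then counted as a Gibbs $u$-state. So it also gives the known finiteness and basin covering theorem for sectional-hyperbolic attracting sets of $C^2$ flows \cite{APPV,Ara}.
\end{remark}

\end{document}
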